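\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bp}{\overline{\psi}}
\newcommand{\be}{\overline{\eta}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Connectivity of biangular Gabor frames]{All dimensions in which the biangular Gabor frames form a path-connected set}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Magsino and Mixon proposed to prove Zauner's conjecture by applying the intermediate value theorem along a path of biangular Gabor frames, and asked for which $d$ these frames form a path-connected set in $\C^d$. We show that this happens if and only if $d\leq 3$. Moreover, both ends of the proposed path are isolated points: the trivial frame for every $d\geq 5$, and Alltop's frame for every prime $d\geq 7$. The proofs use elimination in a system of quartic equations and need no computer.
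\end{abstract}

\maketitle

\section{Introduction}
Let $d\geq 2$, let $\omega:=e^{2\pi\mathbf{i}/d}$, and index the coordinates of $\C^d$ by $\Z_d$. The Gabor frame generated by a nonzero vector $v\in\C^d$ consists of the $d^2$ vectors $M^\ell T^kv$, where $(Tv)_j=v_{j-1}$ and $(Mv)_j=\omega^jv_j$. Following Magsino and Mixon \cite{MM}, we call it biangular if there are constants $\alpha$ and $\beta$ such that
\begin{align}
|\langle v,T^kv\rangle|^2&=\alpha\qquad\text{for all $k\neq0$},\label{al}\\
|\langle v,M^\ell T^kv\rangle|^2&=\beta\qquad\text{for all $k$ and all $\ell\neq0$}.\label{be}
\end{align}
The set of all such nonzero $v$ is denoted by $B_d$. If $\alpha=\beta$, then the frame is an equiangular tight frame of $d^2$ vectors, also known as a SIC-POVM. Zauner \cite{Z} conjectured that these exist in every dimension; see also \cite{SG}.

The all-ones vector generates a biangular frame with $\alpha>\beta=0$. For primes $d\geq5$, Alltop's cubic sequence \cite{A} gives one with $\beta>\alpha=0$, which is a union of mutually unbiased bases. Any path in $B_d$ between these two vectors would pass through a SIC-POVM. Magsino and Mixon put this forward as a route to a non-constructive proof of Zauner's conjecture. They proved that $B_2$ is path-connected, traced curves in $B_4$ and $B_5$ numerically as evidence for path-connectivity in higher dimensions, and posed the following problem \cite[Section~2]{MM}: \emph{for which dimensions $d$ is $B_d$ path-connected?}

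We proceed in three steps. In Section~\ref{s2} we replace \eqref{al} and \eqref{be} by quartic equations. In Section~\ref{s3} we study the leading terms of these equations near the frame generated by the all-ones vector. In Section~\ref{s4} we solve the equations in dimensions $3$ and $4$, deduce the answer to the problem, and determine some further components of $B_d$.

Our main result is the complete solution of the problem: $B_d$ is path-connected only for $d=2$ and $d=3$ (Theorem~\ref{main}). The set $B_4$ has exactly two components, which we describe explicitly. Up to scaling, the all-ones vector is an isolated point of $B_d$ for all $d\geq5$, and so is Alltop's vector for all primes $d\geq7$. We also show that every cyclic projective plane of order $q$ gives a component of dimension $q$. As far as we know, the problem was open for every $d\geq3$.

\section{Fourier transforms}\label{s2}
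It is convenient to work with the Fourier transform $\psi$ of $v$, given by $\psi_j:=d^{-1/2}\sum_n v_n\omega^{jn}$. For $k,\ell\in\Z_d$ put
\[Q(k,\ell):=\sum_{j\in\Z_d}\psi_j\bp_{j+k}\bp_{j+\ell}\psi_{j+k+\ell}.\]
Clearly
\begin{equation}\label{sym}
Q(k,\ell)=Q(\ell,k)=\overline{Q(-k,\ell)}.
\end{equation}
The next lemma is well known in the equiangular case, and its proof is the same.

\begin{lemma}[cf.\ \cite{ADF}, \cite{K}]\label{quartic}
A nonzero vector $v$ belongs to $B_d$ if and only if, for some $\beta$,
\begin{equation}\label{eqs}
Q(0,\ell)=\beta\quad\text{and}\quad Q(k,\ell)=0\qquad\text{for all $k,\ell\neq0$}.
\end{equation}
\end{lemma}
\begin{proof}
The $j$th Fourier coefficient of $M^\ell T^mv$ is $\omega^{(j+\ell)m}\psi_{j+\ell}$. Hence
\[|\langle v,M^\ell T^mv\rangle|^2=\Big|\sum_j\bp_j\psi_{j+\ell}\omega^{jm}\Big|^2=\sum_kQ(k,\ell)\omega^{km}.\]
By Fourier inversion, \eqref{be} is equivalent to \eqref{eqs}. If \eqref{eqs} holds, then $Q(k,0)=\beta$ for $k\neq0$ by \eqref{sym}, and so \eqref{al} holds with $\alpha=Q(0,0)-\beta$.
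\end{proof}

Let $V_d\subseteq\C\mathrm{P}^{d-1}$ be the compact set defined by \eqref{eqs}. Since $B_d$ is a bundle over $V_d$ with path-connected fibre $\C^\times$, the path components of the two sets correspond to each other. The set $V_d$ is invariant under the substitutions $\psi_j\mapsto\psi_{uj+n}$, where $u,n\in\Z_d$ and $u$ is a unit. We will consider three kinds of points on it.

\begin{example}[see \cite{MM}]
The standard basis vectors $\delta_0,\hdots,\delta_{d-1}$ satisfy \eqref{eqs} with $\beta=0$. We call them the trivial points of $V_d$. The all-ones vector $v$ corresponds to $\delta_0$.
\end{example}

\begin{example}[see \cite{A}, \cite{MM}]\label{exA}
Let $d\geq5$ be a prime, let $c\in\Z_d$ be nonzero, and let $\psi_j=\omega^{cj^3}$. The $j$th term of $Q(k,\ell)$ is
\begin{equation}\label{cubic}
\omega^{6ck\ell j+3ck\ell(k+\ell)},
\end{equation}
so \eqref{eqs} holds. We call these the Alltop points of $V_d$.
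\end{example}

\begin{example}[cf.\ \cite{BP}, \cite{HCTC}]\label{exD}
Let $q\geq2$, let $d=q^2+q+1$, and let $D\subset\Z_d$ be a planar difference set. This means that $|D|=q+1$ and that each nonzero residue is a difference of two elements of $D$ in exactly one way. Suppose that $|\psi_j|=1$ for $j\in D$ and $\psi_j=0$ otherwise. For $k,\ell\neq0$ we have $Q(0,\ell)=1$, and every term of $Q(k,\ell)$ vanishes. These vectors form a torus $V(D)\subseteq V_d$ of real dimension $q$.
\end{example}

\section{Polynomial equations near a trivial point}\label{s3}
Throughout this section we assume that $\delta_0$ is \emph{not} an isolated point of $V_d$. Then there is a sequence of solutions $\psi\neq\delta_0$ of \eqref{eqs} with $\psi_0=1$ and $\psi\to\delta_0$. We suppress the index of the sequence from the notation. For $k\neq0$ all terms of $Q(0,k)$ are nonnegative, so $|\psi_k|^2\leq\beta$. Thus, with $t:=\sqrt\beta$, we have
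\[t>0,\qquad t\to0,\qquad |\psi_k|\leq t\quad\text{for all $k\neq0$}.\]
After passing to a subsequence, the limits $\eta_k:=\lim\psi_k/t$ exist for all $k\neq0$. All $O$-terms refer to this subsequence. If $d$ is even, we write $h:=d/2$.

The terms of lowest order in \eqref{eqs} are those which contain $\psi_0$. They give the following conditions, in which $k$ and $\ell$ are nonzero.
\begin{enumerate}[(a)]
\item We have $t^2=Q(0,k)=|\psi_k|^2+|\psi_{-k}|^2+O(t^4)$. Hence $|\eta_k|^2+|\eta_{-k}|^2=1$.
\item If $2k\neq0$, then $0=Q(k,k)=\psi_k\psi_{-k}+O(t^3)$. Hence $\eta_k\eta_{-k}=0$.
\item If $d$ is even, then $0=Q(h,h)=\psi_h^2+\bp_h^{\,2}+O(t^4)$. Hence $\eta_h^2$ is purely imaginary, and it is nonzero by (a).
\item If $k\neq\pm\ell$, then the four indices in each term of $Q(k,\ell)$ are distinct. The terms with $j=0,-k,-\ell,-k-\ell$ give
\[\be_k\be_\ell\eta_{k+\ell}+\eta_{-k}\be_{\ell-k}\eta_\ell+\eta_{-\ell}\be_{k-\ell}\eta_k+\eta_{-k-\ell}\be_{-\ell}\be_{-k}=0.\]
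\end{enumerate}
Let
\[A:=\{k\in\Z_d\colon 2k\neq0\text{ and }\eta_k\neq0\}.\]
By (a) and (b), the set $A$ contains exactly one of $k$ and $-k$ whenever $2k\neq0$. In particular $|A|=\lfloor(d-1)/2\rfloor$. Using first (b) and then (a), we also find that
\begin{equation}\label{sizes}
\psi_{-k}=O(t^2)\quad\text{and}\quad|\psi_k|=t\left(1+O(t^2)\right)\qquad\text{for $k\in A$}.
\end{equation}
Conditions (a)--(d) already exclude all but two of the dimensions $d\geq5$.

\begin{lemma}\label{support}
If $d\geq5$, then for some nonzero $b$ either $d=5$ and $A=\{b,2b\}$, or $d=7$ and $A=\{b,2b,4b\}$.
\end{lemma}
\begin{proof}
Let $a,b\in A$ be distinct. Then $a\neq-b$ and $\eta_{-a}=\eta_{-b}=0$, so (d) gives $\eta_{a+b}=0$. By (a) this implies that $2(a+b)\neq0$ and $\eta_{-a-b}\neq0$. Therefore
\begin{equation}\label{sum}
-a-b\in A\qquad\text{for all distinct $a,b\in A$}.
\end{equation}

Next we show that $2(a-b)\neq0$. Otherwise $d$ is even and $a-b=h$. Condition (d) for the pairs $(a,h)$ and $(b,h)$ then reads
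\[\re(\be_a\be_h\eta_b)=\re(\be_b\be_h\eta_a)=0.\]
The product of two purely imaginary numbers is real, so $|\eta_a\eta_b|^2\be_h^{\,2}$ is real. This contradicts (c).

Consequently one of $a-b$ and $b-a$ lies in $A$, say $a-b\in A$. If $a-b\neq b$, then \eqref{sum}, applied to $a-b$ and $b$, gives $-a\in A$, which is false. So $a=2b$. We have proved that, of any two distinct elements of $A$, one is the double of the other. It follows that $\binom{|A|}{2}\leq|A|$, and so $|A|\in\{2,3\}$.

If $|A|=2$, then $d\in\{5,6\}$ and $A=\{b,2b\}$, and \eqref{sum} gives $-3b\in A$. Here $-3b=b$ is impossible, since $2b\in A$ requires $4b\neq0$. Hence $5b=0$ and $d=5$. If $|A|=3$, then $d\in\{7,8\}$. In this case the three pairs $\{b,2b\}$ with $b\in A$ are the three $2$-subsets of $A$, so doubling permutes $A$ cyclically. Hence $8b=b$ and $d=7$.
\end{proof}

After the substitution $\psi_j\mapsto\psi_{bj}$ we may assume that $b=1$. In both remaining cases we use the equations $Q(k,k)=0$ to eliminate the small coordinates from $Q(1,2)=0$.

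\begin{lemma}\label{five}
The case $d=5$, $A=\{1,2\}$ does not occur.
\end{lemma}
\begin{proof}
By \eqref{sizes} we have
\[0=Q(1,1)=\psi_4\psi_1+\bp_1^{\,2}\psi_2+O(t^5),\qquad 0=Q(2,2)=\psi_3\psi_2+O(t^4).\]
Hence $|\psi_4|/t^2\to1$ and $\psi_3=O(t^3)$. Now
\[Q(1,2)=\bp_1\bp_2\psi_3+\psi_1\bp_2\bp_3\psi_4+\psi_2\bp_3\bp_4+\psi_3\bp_4\psi_1+\psi_4\bp_1\psi_2.\]
The modulus of the last term is asymptotic to $t^4$, and the other terms are $O(t^5)$. So $Q(1,2)\neq0$ for small $t$, a contradiction.
\end{proof}

For $d=7$ the two leading terms of $Q(1,2)$ can cancel, and we have to go two orders further.

\begin{lemma}\label{seven}
The case $d=7$, $A=\{1,2,4\}$ does not occur.
\end{lemma}
\begin{proof}
Put $x:=\psi_1/|\psi_1|$, $y:=\psi_2/|\psi_2|$, $z:=\psi_4/|\psi_4|$ and $s:=xyz$. We write $f\approx g$ if $f=g(1+O(t^2))$. For $k\in A$ the estimates \eqref{sizes} give $0=Q(k,k)=\psi_{-k}\psi_k+\bp_k^{\,2}\psi_{2k}+O(t^5)$. Therefore
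\begin{equation}\label{coords}
\begin{gathered}
\psi_1\approx tx,\qquad\psi_2\approx ty,\qquad\psi_4\approx tz,\\
\psi_6\approx-t^2y/x^3,\qquad\psi_5\approx-t^2z/y^3,\qquad\psi_3\approx-t^2x/z^3.
\end{gathered}
\end{equation}
Define
\[w_1:=-y^2\frac{\psi_6}{\psi_3}\approx-\frac{s^3}{x^7},\qquad w_2:=-z^2\frac{\psi_5}{\psi_6}\approx-\frac{s^3}{y^7},\qquad w_4:=-x^2\frac{\psi_3}{\psi_5}\approx-\frac{s^3}{z^7}.\]
The small coordinates cancel from the product of these numbers, which gives the exact identity
\begin{equation}\label{prod}
W:=w_1w_2w_4=-s^2.
\end{equation}
In particular $|W|=1$. We will show that each of the three factors has modulus less than $1$.

The equation $Q(1,2)=0$ reads
\begin{multline*}
\bp_1\bp_2\psi_3+\psi_6\bp_1\psi_2+\psi_1\bp_2\bp_3\psi_4+\psi_4\bp_5\bp_6+\psi_5\bp_6\psi_1\\
+\psi_2\bp_3\bp_4\psi_5+\psi_3\bp_4\bp_5\psi_6=0.
\end{multline*}
Divide it by its first term. The second term becomes exactly $-w_1$, and we evaluate the others by \eqref{coords}:
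\[1-w_1+tz^7-ts^3-ts^4/y^7-t^2z^7/s=O(t^3).\]
With $\tau:=ts$, and using \eqref{prod}, this is
\begin{equation}\label{rec}
w_1=1+\tau(w_1w_2+W+w_2)+\tau^2/w_4+O(t^3).
\end{equation}
Doubling all indices permutes $(x,y,z)$ and $(w_1,w_2,w_4)$ cyclically. So the equations $Q(2,4)=0$ and $Q(4,1)=0$ give the two cyclic shifts of \eqref{rec}. Since $|w_k|\to1$, repeated substitution into these three equations yields first $w_k=1+O(t)$, then $w_k=1+3\tau+O(t^2)$, and finally
\[w_k=1+3\tau+19\tau^2+O(t^3)\qquad\text{for $k\in A$}.\]
In particular $W=1+9\tau+O(t^2)$. By \eqref{prod} we have $\tau=-W\overline\tau$, and therefore
\[\tau^2=-Wt^2=-t^2+O(t^3),\qquad 2\re\tau=\overline\tau(1-W)=-9t^2+O(t^3).\]
It follows that
\[|w_k|^2=1+6\re\tau+9t^2+38\re(\tau^2)+O(t^3)=1-56t^2+O(t^3)\]
for each $k\in A$. For small $t$ this contradicts $|W|=1$.
\end{proof}

Lemmas \ref{support}--\ref{seven} show that our assumption fails for every $d\geq5$. All trivial points are translates of $\delta_0$, so we have proved the following.

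\begin{theorem}\label{iso}
For every $d\geq5$ the trivial points are isolated in $V_d$.
\end{theorem}

\section{All dimensions in which $B_d$ is path-connected}\label{s4}
The set $B_2$ is path-connected by \cite[Section~2]{MM}, so only the dimensions $3$ and $4$ remain. In both of them the trivial points can be deformed.

\begin{proposition}\label{three}
The set $V_3$ is path-connected.
\end{proposition}
\begin{proof}
By \eqref{sym}, the system \eqref{eqs} reduces to the single equation
\[Q(1,1)=\bp_0^{\,2}\psi_1\psi_2+\bp_1^{\,2}\psi_0\psi_2+\bp_2^{\,2}\psi_0\psi_1=0.\]
Thus $V_3$ contains the triangle $\psi_0\psi_1\psi_2=0$, which is path-connected. Off the triangle the equation says that $w_0+w_1+w_2=0$, where $w_j:=\bp_j^{\,2}/\psi_j$. Given such a solution, choose a path in the complex plane $w_0+w_1+w_2=0$ from $(w_0,w_1,w_2)$ to $(0,1,-1)$ along which no coordinate vanishes before the endpoint. The map $z\mapsto\overline z^{\,2}/z$ is a threefold covering of $\C^\times$ which preserves the modulus. Hence the path lifts, coordinate by coordinate, to a path of solutions starting at $\psi$. At its end $\psi_0$ tends to $0$, while $\psi_1$ and $\psi_2$ have nonzero limits. This joins $\psi$ to the triangle.
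\end{proof}

In dimension $4$ we can list all solutions. We use the real quantities
\begin{align*}
S&:=|\psi_0|^2+|\psi_2|^2,&X+\mathbf{i}Y&:=2\psi_0\bp_2,&Z&:=|\psi_0|^2-|\psi_2|^2,\\
S'&:=|\psi_1|^2+|\psi_3|^2,&X'+\mathbf{i}Y'&:=2\psi_1\bp_3,&Z'&:=|\psi_1|^2-|\psi_3|^2.
\end{align*}
Every triple $(X,Y,Z)\in\mathbb{R}^3$ comes from a pair $(\psi_0,\psi_2)$, unique up to a common phase, and
\[S^2=X^2+Y^2+Z^2,\qquad 4|\psi_0\psi_2|^2=X^2+Y^2,\qquad|\psi_0^2+\psi_2^2|^2=S^2-Y^2.\]
The same holds for the primed quantities. Let $\varphi:=(1+\sqrt5)/2$.

\begin{proposition}\label{four}
Up to translation and scaling, every nontrivial point of $V_4$ satisfies $X^2=1$, $X'=0$ and
\begin{equation}\label{family}
\begin{aligned}
Y^2&=\frac{\sigma^2+\sigma-1}{\sigma^2+\sigma+1},&\qquad Z^2&=\frac{\sigma(\sigma^2-\sigma-1)}{\sigma^2+\sigma+1},\\
Y'^2&=\frac{2}{\sigma^2+\sigma+1},&Z'^2&=\frac{\sigma^2-\sigma+1}{\sigma(\sigma^2+\sigma+1)},
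\end{aligned}
\end{equation}
where $\sigma=S/S'\geq\varphi$. Conversely, each $\sigma\geq\varphi$ and each choice of the signs of $X,Y,Z,Y',Z'$ gives four points of $V_4$. The set $V_4$ has exactly two path components, given by $S>S'$ and by $S<S'$.
\end{proposition}
\begin{proof}
By \eqref{sym}, the system \eqref{eqs} consists of the equations $Q(1,2)=0$, $Q(2,2)=0$, $Q(0,1)=Q(0,2)$ and $Q(1,1)=0$. Written out, they are
\begin{gather}
XX'=0,\quad X^2+X'^2=Y^2+Y'^2,\quad 2SS'=X^2+Y^2+X'^2+Y'^2,\label{e1}\\
\psi_0\psi_2\big(\bp_1^{\,2}+\bp_3^{\,2}\big)+\psi_1\psi_3\big(\bp_0^{\,2}+\bp_2^{\,2}\big)=0.\label{e2}
\end{gather}
After a translation we may assume that $X'=0$. Then \eqref{e1} says that $SS'=X^2=Y^2+Y'^2$. If $X=0$, then $SS'=\psi_0\psi_2=\psi_1\psi_3=0$, and the point is trivial. Otherwise we scale $\psi$ so that $X^2=1$. With $\sigma:=S/S'$ and $r:=Y^2$ we then have $S^2=\sigma$, $S'^2=1/\sigma$ and $Y'^2=1-r$. The two summands in \eqref{e2} have the same modulus if and only if
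\[(1+r)(1/\sigma-1+r)=(1-r)(\sigma-r),\]
that is, if and only if $1+r=(1-r)\sigma(\sigma+1)$. Solving for $r$ gives \eqref{family}. The four expressions in \eqref{family} are all nonnegative precisely when $\sigma\geq\varphi$.

Conversely, fix $\sigma\geq\varphi$ and the signs. All coordinates of $\psi$ are then nonzero, and there is a unique vector with these data and with $\psi_0,\psi_1>0$. It satisfies \eqref{e1}, and the two summands in \eqref{e2} have equal, nonzero moduli. In $\C\mathrm{P}^3$ the only remaining freedom is to multiply $\psi_1$ and $\psi_3$ by a common phase $e^{\mathbf{i}\theta}$. This multiplies the quotient of the second summand by the first by $e^{4\mathbf{i}\theta}$. So exactly four phases solve \eqref{e2}, and for fixed signs they depend continuously on $\sigma$.

Thus the nontrivial points with $X'=0$ lie on finitely many arcs, each parametrized by $\sigma\in[\varphi,\infty)$. As $\sigma\to\infty$ we have $S'/S\to0$ and $Z/S\to\pm1$, so each arc tends to $\delta_0$ or to $\delta_2$, according to the sign of $Z$. At $\sigma=\varphi$ we have $Z=0$, and there arcs with opposite signs of $Z$ meet. Hence the arcs, together with $\delta_0$ and $\delta_2$, form a path-connected set on which $S>S'$. The rest of $V_4$ is a translate of this set, on which $S<S'$. No path in $V_4$ joins the two, as $S\neq S'$ throughout $V_4$.
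\end{proof}

\begin{rem}
For a unit vector in this family $\alpha=(\sigma-1)^2/(\sigma+1)^2$, so the SIC-POVMs occur at $\sigma=\varphi^2$. The curve which was traced numerically in \cite{MM} for $d=4$ therefore does exist, but it stays within one of two components.
\end{rem}

We can now answer the question of Magsino and Mixon.

\begin{theorem}\label{main}
The set $B_d$ is path-connected if and only if $d\leq3$.
\end{theorem}
\begin{proof}
The case $d=2$ is in \cite{MM}, the case $d=3$ is Proposition~\ref{three}, and the case $d=4$ is Proposition~\ref{four}. For $d\geq5$, each of the $d$ trivial points is a component of $V_d$ by Theorem~\ref{iso}.
\end{proof}

The argument proposed in \cite{MM} does not need all of $B_d$ to be path-connected. A path from an Alltop point to any point with $\alpha>\beta$ would be enough. For $d\geq7$ there is no such path either.

\begin{theorem}\label{alltop}
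For every prime $d\geq7$ the Alltop points are isolated in $V_d$.
\end{theorem}
\begin{proof}
Substitute $\psi_j=\omega^{cj^3}(1+u_j)$ into the equations $Q(k,\ell)=0$ with $k,\ell\neq0$. We show that their linear parts vanish only if $u$ is constant. Then the system has an injective differential in the affine chart $u_0=0$, and so its solution $u=0$ is isolated.

Fix $m\neq0$ in $\Z_d$, and put
\[U:=\sum_j\omega^{mj}u_j,\qquad U':=\sum_j\omega^{mj}\overline{u}_j,\qquad C(x):=\omega^{mx/2}+\omega^{-mx/2},\]
where the division by $2$ takes place in $\Z_d$. Suppose that $6ck\ell=m$. By \eqref{cubic}, the linear part of $Q(k,\ell)=0$ is
\[\sum_j\omega^{mj}\left(u_j+\overline u_{j+k}+\overline u_{j+\ell}+u_{j+k+\ell}\right)=0.\]
After multiplication by $\omega^{m(k+\ell)/2}$ this becomes
\begin{equation}\label{lin}
C(k+\ell)U+C(k-\ell)U'=0.
\end{equation}
There are $d-1\geq6$ pairs $(k,\ell)$ with $6ck\ell=m$, and each value of $(k+\ell)^2$ is taken by at most four of them. So we can choose two pairs $(k,\ell)$ and $(k',\ell')$ whose sums $s=k+\ell$ and $s'=k'+\ell'$ satisfy $s^2\neq s'^2$. Put $e:=k-\ell$ and $e':=k'-\ell'$.

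Suppose that the two corresponding equations \eqref{lin} are dependent, that is, $C(s)C(e')=C(e)C(s')$. Each side is a sum of four $d$th roots of unity. Since $d$ is prime, all coefficients of a rational linear relation among $1,\omega,\hdots,\omega^{d-1}$ are equal. Here the coefficients add up to $0$, so they all vanish. Hence the multisets $\{\pm s\pm e'\}$ and $\{\pm e\pm s'\}$ in $\Z_d$ coincide. Comparing their power sums of degrees $2$ and $4$, we get
\[s^2+e'^2=e^2+s'^2\qquad\text{and}\qquad s^2e'^2=e^2s'^2.\]
Therefore $s^2\in\{e^2,s'^2\}$. This is impossible, because $s^2-e^2=4k\ell\neq0$ and $s^2\neq s'^2$. So the two equations are independent, and $U=0$. As this holds for every $m\neq0$, the vector $u$ is constant.
\end{proof}

It was observed in \cite{MM} that $V_d$ is often one-dimensional. Our last result shows that it can also have components of large dimension.

\begin{proposition}\label{torus}
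For every planar difference set $D\subset\Z_d$, the torus $V(D)$ of Example~\ref{exD} is a connected component of $V_d$.
\end{proposition}
\begin{proof}
The torus is compact and connected, so it is enough to show that it is open in $V_d$. Let $\psi$ be a solution of \eqref{eqs} with $1/2\leq|\psi_j|\leq2$ for $j\in D$, and suppose that $\varepsilon:=\max_{x\notin D}|\psi_x|$ is small. We claim that $\psi_x=O(\varepsilon^2)$ for every $x\notin D$, with a constant depending only on $d$.

First let $x=a+b-c$ with distinct $a,b,c\in D$. Put $k:=a-c$ and $\ell:=b-c$. Then $k\neq\pm\ell$, so each term of $Q(k,\ell)$ has four distinct indices. If three of them lie in $D$, then they contain a pair with difference $k$ and a pair with difference $\ell$. These pairs must be $(c,a)$ and $(c,b)$, which forces $j=c$. Thus $0=Q(k,\ell)=\psi_c\bp_a\bp_b\psi_x+O(\varepsilon^2)$, and the claim holds for $x$.

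Now let $x\notin D$ have no such representation. For each $a\in D$ we can write $x-a=b-c$ with distinct $b,c\in D$. Here $c\neq a$, as $x\notin D$, and so $b=a$. Since $d$ is odd, it follows that $D=\{2a-x\colon a\in D\}$. Distinct translates of $D$ are different sets, so there is at most one such $x$. The cyclic group $\Z_d$ has at most two elements of order $3$, while $|D|\geq3$. Hence we can choose $a\in D$ such that $k:=x-a$ satisfies $3k\neq0$. With $c:=a-k\in D$ we obtain
\[0=Q(k,k)=\psi_c\bp_a^{\,2}\psi_x+\psi_{x-3k}\bp_c^{\,2}\psi_a+O(\varepsilon^2).\]
The index $x-3k=c-k$ lies outside $D$ and differs from $x$, so it is covered by the first case. Hence $\psi_x=O(\varepsilon^2)$ as well.

The claim gives $\varepsilon=O(\varepsilon^2)$, and so $\varepsilon=0$. Then $|\psi_a\psi_b|^2=Q(0,a-b)=\beta$ for all distinct $a,b\in D$. As $|D|\geq3$, the moduli $|\psi_a|$ with $a\in D$ are all equal, and $\psi$ lies on $V(D)$.
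\end{proof}

Singer \cite{S} constructed a planar difference set in $\Z_{q^2+q+1}$ for every prime power $q$. Together with Theorem~\ref{iso} this gives the following.

\begin{corollary}
If $q$ is a prime power and $d=q^2+q+1$, then $V_d$ has both isolated points and components of dimension $q$.
\end{corollary}

Our results do not exclude paths in other components of $B_d$ along which $\alpha-\beta$ changes sign. Nor do they address the second problem of \cite{MM}, which asks for a biangular Gabor frame with $\alpha<\beta$ in every dimension. They do show that for $d\geq7$ an argument by the intermediate value theorem cannot use either of the two endpoints proposed there.

\end{document}
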